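# Monotonicity and convexity for the ground state of the XXZ chain in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear integral equations for the ground state of the XXZ chain. For every anisotropy $-1<\Delta\le1$ we prove that the Fermi velocity is strictly decreasing in the magnetic field. This gives two-sided bounds on the Fermi rapidity that hold at all fields and have optimal constants. For $-\frac12\le\Delta\le1$, which includes the Heisenberg antiferromagnet, we prove that the magnetization curve is strictly convex. Finally, the effective mass at the Fermi point is positive at all fields if and only if $\Delta\le\frac12$.

## 1. Setting and results

Consider
$$H=J\sum_n(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}+\Delta\sigma^z_n\sigma^z_{n+1})-\frac h2\sum_n\sigma^z_n,$$
with $J>0$, $\Delta=\cos\gamma$ and $0\le\gamma<\pi$. We use the equations of Dugave, Göhmann and Kozlowski [1] in the rescaled variables $x=\pi\lambda/\gamma$ and $q=\pi Q/\gamma$. Put
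$$\nu=\frac{2\gamma}\pi,\qquad \xi=\frac{\pi-\gamma}\gamma,\qquad v_0=\frac{2\pi J\sin\gamma}\gamma,\qquad h_c=4J(1+\Delta),$$
$$K(x)=\frac{\gamma}{\pi^2}\,\frac{\sin2\gamma}{\cosh\nu x-\cos2\gamma},\qquad g(x)=\frac{\nu\sin\gamma}{\cosh\nu x-\cos\gamma}.$$
At $\gamma=0$ we take limits: $K=1/(x^2+\pi^2)$, $g=\pi/(x^2+\pi^2/4)$ and $\xi=\infty$.

The *dressing* $f^{\rm dr}(x;q)$ of a function $f$ is the solution of
$$f^{\rm dr}(x)+\int_{-q}^qK(x-y)f^{\rm dr}(y)\,dy=f(x),\qquad x\in\mathbb R.$$
Write $[f]=f^{\rm dr}(q;q)$, and set $Z=[1]$ and $\rho=[g]$. In the notation of [1], $Z=Z(Q|Q)$ and $\rho=2\gamma\,\rho(Q|Q)$.

The dressed energy is $\varepsilon=(h-v_0g)^{\rm dr}$, and the dressed momentum $p$ satisfies $\partial_xp=g^{\rm dr}$. The Fermi rapidity $q$ is tied to the field by $\varepsilon(q)=0$, that is, $h=v_0\rho/Z$. The Fermi velocity, magnetization and susceptibility are
$$v_F=\frac{d\varepsilon}{dp}\Big|_{x=q},\qquad M=1-\frac1\pi\int_{-q}^qg^{\rm dr}\,dx,\qquad \chi=\frac{dM}{dh}.$$
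For the derivation of these equations from the spin chain see [3, 4, 5]. Our theorems concern the equations themselves.

### Previous results

For $0<\gamma<\pi$, the paper [1] proves that $q$ is uniquely determined by $h$ and decreases with $h$. It gives the bounds
$$v_0\operatorname{sech}q<h<v_0\,g(q)\quad(\Delta>0),$$
with both inequalities reversed for $\Delta<0$. The two sides decay at different exponential rates. It also proves that $Z\to Z_*$ as $q\to\infty$ and, for $\gamma>\pi/5$, that $e^q\rho\to2P_\gamma$ and $e^qh\to2h_*$. Here
$$Z_*=\sqrt{\frac\pi{2(\pi-\gamma)}},\qquad P_\gamma=\sqrt{2\gamma}\Big(1-\frac\gamma\pi\Big)^{\frac\pi{2\gamma}}\frac{\Gamma(1+\frac\pi{2\gamma})}{\Gamma(\frac12+\frac\pi{2\gamma})},\qquad h_*=\frac{v_0P_\gamma}{Z_*}.$$
We set $P_0=\sqrt{\pi/e}$.

A rigorous leading-order Wiener–Hopf analysis for all $\gamma$ was later given in [5] and continued in [6]. I therefore do not claim the mere removal of the restriction $\gamma>\pi/5$ as new. The dressed energy in the complex plane is studied in [7]. Velocities of excitations are studied in [8] in limiting regimes and numerically.

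The shapes of $M(h)$ and $v_F(h)$ are familiar from numerics and series expansions, beginning with Griffiths [2]; see also [9, 10, 11]. A sign change of the effective mass at large $\Delta$ was predicted in [9]. I know of no earlier proof, for any $\Delta\ne0$, that $v_F$ is monotone or that $M$ is convex on the whole interval $(0,h_c)$.

### New results

**Theorem 1.** Let $-1<\Delta\le1$.

(a) We have $dv_F/dh<0$ on $(0,h_c)$, and $v_F$ decreases from $v_0$ to $0$. The function $q\mapsto\log h$ is strictly concave.

(b) The function $q\mapsto he^q$ is strictly increasing. If $\Delta>0$, so is $q\mapsto h\cosh q$. For all $0<h<h_c$,
$$h_c<he^q<2h_*,\qquad\text{and}\qquad h_c<h\cosh q<h_*\quad\text{if }\Delta>0.$$
All four constants are optimal.

(c) If $\Delta<0$, then $Z$ is increasing and $Z^2\coth q$ is nonincreasing. Hence $Z_*^2\tanh q\le Z^2<Z_*^2$.

(d) As $q\to\infty$, each of $Z/Z_*$, $e^q\rho/(2P_\gamma)$ and $e^qh/(2h_*)$ equals $1+O(\mathcal E(q))$, where
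$$\mathcal E(q)=\begin{cases}e^{-2q},&\Delta<\frac12,\\ qe^{-2q},&\Delta=\frac12,\\ e^{-4q/\xi},&\frac12<\Delta<1,\\ 1/q,&\Delta=1.\end{cases}$$

For the Heisenberg chain, (b) gives $8J<h\cosh q<9.56\,J$ at every field below saturation. For $\Delta\neq\frac12,1$, part (d) turns the absolute error for $\rho$ stated in [1] into a relative error of the same size.

**Theorem 2.** Let $-\frac12\le\Delta\le1$. Then $d^2M/dh^2>0$ on $(0,h_c)$. The susceptibility increases from $2Z_*^2/(\pi v_0)$ to $+\infty$.

**Theorem 3.** If $-1<\Delta\le\frac12$, the inverse effective mass $d^2\varepsilon/dp^2|_{x=q}$ is positive for all $h\in(0,h_c)$. If $\frac12<\Delta\le1$, it is negative for all sufficiently small $h>0$.

I expect Theorem 2 to hold for $-1<\Delta<-\frac12$ as well, but I do not prove this.

## 2. Basic identities

Throughout, $s=\operatorname{sech}$ and $t=\tanh$. When they appear as scalar factors without an argument, they are evaluated at $q$.

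With $\hat f(k)=\int f(x)e^{ikx}dx$, the standard Fourier transforms (see [1, §3]) give
$$m(k):=1+\hat K(k)=\frac{2\coth(\pi k/2)}{\coth(\pi k/2)+\coth(\pi\xi k/2)},\qquad g=s+K*s. \tag{1}$$
Put $m_0=m(0)=Z_*^{-2}$, and define $R$ by $\hat R=1-1/m$.

The operator $K$ has norm less than $1$ on $C[-q,q]$. So dressings exist, are unique, and are smooth in $(x,q)$ when $f$ is smooth. The resolvent $R_q(x,y)=(K(\cdot-y))^{\rm dr}(x)$ satisfies
$$R_q(x,y)=R_q(y,x)=R_q(-x,-y),\qquad f^{\rm dr}=f-\int_{-q}^qR_q(\cdot,y)f(y)\,dy.$$
Define
$$r(q)=2R_q(q,-q),\qquad E_\pm(y)=R_q(q,y)\pm R_q(q,-y).$$

Differentiating the dressing equation and integrating by parts gives
$$\begin{aligned}\partial_xf^{\rm dr}&=(f')^{\rm dr}+f^{\rm dr}(q)R_q(x,q)-f^{\rm dr}(-q)R_q(x,-q),\\ \partial_qf^{\rm dr}&=-f^{\rm dr}(q)R_q(x,q)-f^{\rm dr}(-q)R_q(x,-q).\end{aligned}\tag{2}$$
Hence
$$[f]'=[f']-r[f]\quad(f\text{ even}),\qquad [f]'=[f']+r[f]\quad(f\text{ odd}).\tag{3}$$
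These edge equations are known. They go back to Krein, Haldane, and Korepin and Slavnov; see [12, App. B] and [13].

Let
$$b=-g',\qquad \sigma=[b],\qquad u=\sigma/\rho,\qquad \Lambda=[g-g'']/\rho.$$
Sections 3 and 4 show that $\rho,\sigma>0$ for $q>0$. From (3),
$$Z'=-rZ,\qquad \rho'=-(u+r)\rho,\qquad h'=-uh,\tag{4}$$
$$u'=\Lambda-1+u^2+2ru.\tag{5}$$
The initial values are $Z(0)=1$, $u(0)=0$ and $h(0)=h_c$.

Since $\varepsilon(\pm q)=0$, (2) gives $\partial_x\varepsilon=v_0b^{\rm dr}$, so $d\varepsilon/dp=v_0b^{\rm dr}/g^{\rm dr}$. It also gives $dM/dq=-2\rho Z/\pi$. Using (2) once more to differentiate $b^{\rm dr}/g^{\rm dr}$ in $x$, we obtain
$$v_F=v_0u,\qquad \chi=\frac{2Z^2}{\pi v_0u},\qquad \frac{d^2\varepsilon}{dp^2}\Big|_{x=q}=\frac{v_0}\rho\,W,\tag{6}$$
where
$$W=\Lambda-1+u^2+ru=u'-ru.$$
We must therefore determine the signs of $u'$, $(u/Z^2)'$ and $W$.

We also pass to the complement of $[-q,q]$, as in [1, 2, 3]. Suppose $f=\varphi+K*\varphi$ with $\varphi$ bounded. Then $f^{\rm dr}-\varphi$ is the dressing of $\int_{|y|>q}K(\cdot-y)\varphi(y)\,dy$. Writing
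$$F_\pm[\varphi]=\varphi(q)+\int_q^\infty E_\pm(y)\varphi(y)\,dy,$$
we get from (1) and $s-s''=2s^3$ that
$$m_0Z=F_+[1],\qquad \rho=F_+[s],\qquad \sigma=F_-[ts],\qquad \Lambda\rho=2F_+[s^3].\tag{7}$$

If $\Delta=0$, then $r=0$, $u=t$ and $h=h_cs$, and all statements are immediate.

## 3. The case $0<\Delta\le1$

Here $1<\xi\le\infty$ and $1<m_0\le2$. Fourier inversion gives (see [1, Lemma 1])
$$R=\frac1{2\pi}\,s*L,\qquad L(x)=\frac{\sin(\pi/\xi)}{\pi\xi\,(\cosh(2x/\xi)-\cos(\pi/\xi))}.\tag{8}$$
For $\xi=\infty$, $L(x)=\frac12(x^2+\pi^2/4)^{-1}$.

Thus $R$ is positive, even and decreasing on $\mathbb R_+$. Also $|R'|<R$, because $|s'|<s$. Its integral is $\|R\|=1-1/m_0\le\frac12$.

Applying $1-R*$ to the equation for $R_q$ gives
$$R_q(x,y)=R(x-y)+\int_{|z|>q}R(x-z)R_q(z,y)\,dz.\tag{9}$$
For $x,y>0$ let $R_\pm(x,y)=R(x-y)\pm R(x+y)\ge0$. Iterating (9),
$$E_\pm(y)=\sum_{n\ge0}\int_{(q,\infty)^n}R_\pm(q,z_1)R_\pm(z_1,z_2)\cdots R_\pm(z_n,y)\,dz.\tag{10}$$
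So $E_\pm\ge0$ and $F_+[1]\le\sum_n\|R\|^n=m_0$. By (7), $\rho,\sigma>0$.

**Lemma 4.** We have $r'\le0$ and $2R(2q)\le r\le2m_0^2R(2q)$.

*Proof.* By (9),
$$r=2\sum_{n\ge0}\int_{|z_i|>q}R(q-z_1)R(z_1-z_2)\cdots R(z_n+q)\,dz.\tag{11}$$
Substitute $z_i=\pm(q+w_i)$ and set $w_0=w_{n+1}=0$. Each factor becomes either $R(w_i-w_{i+1})$ or a *crossing factor* $R(2q+w_i+w_{i+1})$. Every term contains at least one crossing factor.

Only crossing factors depend on $q$, and they decrease. So $r'\le0$. Termwise differentiation is allowed because $|R'|\le R$.

The term $n=0$ gives the lower bound. For the upper bound, the first crossing factor has $n+1$ possible positions. Bound it by $R(2q)$ and integrate the two remaining chains from their free ends. This gives
$$r\le2R(2q)\sum_n(n+1)\|R\|^n=2m_0^2R(2q).\qquad\square$$

**Lemma 5.** For $q>0$,
$$0<u<t,\qquad \frac{2s^2}{m_0}\le\Lambda\le2s^2,\qquad \Lambda'\le-\Big(\frac3{m_0}-1\Big)t\Lambda<0.$$

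*Proof.* We first show that
$$R_-(x,y)\,t(y)<R_+(x,y)\,t(x)\qquad(x,y>0).$$
This is clear if $y\le x$. If $y>x$, it is equivalent to
$$R(y-x)\sinh(y-x)<R(y+x)\sinh(y+x).$$
That inequality holds because $e^xR(x)$ and $e^{-x}\sinh x$ are increasing.

Applying it to successive factors in (10) gives $E_-(y)t(y)<t(q)E_+(y)$. By (7), $u<t$.

The bounds on $\Lambda$ follow from (7), the monotonicity of $s$, and $F_+[1]\le m_0$.

Finally, (3) gives $(\Lambda\rho)'=-6F_-[ts^3]-r\Lambda\rho$. Hence
$$\frac{\Lambda'}\Lambda=u-\frac{3F_-[ts^3]}{F_+[s^3]}\le t-\frac{3ts^3}{m_0s^3}.\qquad\square$$

We will use the following observation twice.

$(*)$ *Suppose $f'<cf$ on $(0,\infty)$, with $c\ge0$ continuous. If $f(q_0)\le0$ for some $q_0$, then $f$ is eventually bounded above by a negative constant.*

Indeed, $f\exp(-\int_{q_0}^qc)$ is strictly decreasing.

**Proposition 6.** We have $u'>0$, $(u/Z^2)'>0$ and $u(\infty)=1$.

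*Proof.* Differentiate (5) and use Lemmas 4 and 5:
$$u''=2(u+r)u'+2r'u+\Lambda'<2(u+r)u'.$$
If $u'\le0$ somewhere, then $(*)$ forces $u\to-\infty$, contradicting $u>0$. So $u'>0$. Since $Z'=-rZ<0$, also $(u/Z^2)'>0$.

As $\Lambda,r\to0$, (5) gives $u'\to u(\infty)^2-1$. Since $u$ is bounded, $u(\infty)=1$. $\square$

**Lemma 7.** As $q\to\infty$, $Z\to Z_*$ and $e^q\rho\to2P_\gamma$.

*Proof.* This is the standard Wiener–Hopf computation. By (10), $E_+(q+w)$ decreases as $q\to\infty$ to an integrable function $E(w)$ on $w>0$. Extended by zero, it satisfies $E=R+R*E$ on $w>0$. Put
$$P(z)=1+\int_0^\infty e^{-zw}E(w)\,dw.$$
By (7) and dominated convergence, $m_0Z\to P(0)$ and $e^q\rho\to2P(1)$.

The function $E-R-R*E$ is integrable and supported on $w\le0$. So on the imaginary axis $P(z)/m(iz)=N(z)$, where $N$ is analytic in $\Re z<0$, continuous up to the axis, and tends to $1$ at infinity. Let
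$$A(z)=\sqrt{2(\pi-\gamma)}\,\Big(1-\frac\gamma\pi\Big)^{\xi z/2}\Big(\frac\gamma\pi\Big)^{z/2}\frac{\Gamma(1+\frac{(1+\xi)z}2)}{\Gamma(\frac{1+z}2)\,\Gamma(1+\frac{\xi z}2)}.$$
For $\gamma=0$, take $A(z)=\sqrt{2\pi}\,(z/2e)^{z/2}/\Gamma(\frac{1+z}2)$.

By the formulas of Euler and Stirling, $A(z)A(-z)=m(iz)$ on the axis, and $A$ is zero-free and tends to $1$ in $\Re z\ge0$. Hence $P(z)/A(z)$ and $N(z)A(-z)$ glue to an entire function tending to $1$. So $P=A$. Finally, $A(0)=\sqrt{m_0}$ and $A(1)=P_\gamma$. $\square$

## 4. The case $-1<\Delta<0$

Here $0<\xi<1$ and $1<\nu<2$. The kernel $\bar K=-K$ is positive, even and decreasing on $\mathbb R_+$, and its integral is less than $1$. The Neumann series gives
$$0<-R_q(x,y)\le-R(x-y),\qquad \rho>0.$$
Put
$$a=-r=Z'/Z>0,\qquad e_\pm=-E_\pm,\qquad a_0(q)=\frac1{\sinh2q}=\frac{1-t^2}{2t}.$$
For $x,y>0$ let $\bar K_-(x,y)=\bar K(x-y)-\bar K(x+y)>0$. Then
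$$e_-(y)=\sum_{n\ge0}\int_{(0,q)^n}\bar K_-(q,z_1)\cdots\bar K_-(z_n,y)\,dz,\qquad \sigma=b(q)+\int_0^qe_-(y)b(y)\,dy.\tag{12}$$
Thus $0<e_-<e_+$ on $\mathbb R_+$, and $\sigma>0$.

The term $2ru$ in (5) is now negative, so we need an upper bound on $a$.

### 4.1 Bounds on $a$

**Proposition 8.** The function $Z^2\coth q$ is nonincreasing. Equivalently, $a\le a_0$.

We represent $Z$ as the edge coefficient of a hitting probability. The construction is modelled on the classical correspondence, due to Love and Gaudin, between the Lieb–Liniger equation and the circular plate capacitor (see [13]).

*Proof. Step 1: an Abel transform.* For even $f$ and $X>0$, let
$$(\mathcal Af)(X)=\frac1\pi\int_{-X}^X\frac{f(x)\cosh x\,dx}{\sqrt{\sinh^2X-\sinh^2x}}=\frac1\pi\int_0^\pi f\big(\operatorname{arsinh}(\sinh X\cos\theta)\big)\,d\theta.$$
We claim that
$$\mathcal A(f'')=\big(\partial_X^2+2a_0(X)\partial_X\big)\mathcal Af.\tag{13}$$
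For $f_n=\sinh^{2n}$ we have $\mathcal Af_n=c_nf_n$, with $c_n/c_{n-1}=(2n-1)/(2n)$. Also
$$f_n''=4n^2f_n+2n(2n-1)f_{n-1},\qquad f_n''+2a_0f_n'=4n^2(f_n+f_{n-1}).$$
So (13) holds for each $f_n$. By density it holds for all even $C^2$ functions.

We also claim that, for $0<|x'|<X$,
$$\mathrm{p.v.}\int_{-X}^X\frac{\coth(x-x')\cosh x\,dx}{\sqrt{\sinh^2X-\sinh^2x}}=0.\tag{14}$$
Indeed,
$$\coth(x-x')=\frac{\sinh x\cosh x+\sinh x'\cosh x'}{\sinh^2x-\sinh^2x'}.$$
The part odd in $x$ contributes zero. For the even part, substitute $\zeta=\sinh x$, take partial fractions, and use
$$\mathrm{p.v.}\int_{-S}^S\frac{d\zeta}{(\zeta-c)\sqrt{S^2-\zeta^2}}=0\qquad(|c|<S).$$

*Step 2: a slit problem.* Let $z=1^{\rm dr}\cdot\mathbf 1_{[-q,q]}$ and $F=z+K*z$. Then $F=1$ on $[-q,q]$ and $F=1-1^{\rm dr}$ outside.

Let $U(x,y)$ be the bounded function that is harmonic in each of the strips $0<y<\pi/2$ and $-\pi\xi/2<y<0$, equals $F$ on $y=0$, and vanishes on the two outer walls. It is even in $x$ and continuous except at $(\pm q,0)$. Put
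$$\phi_q(X,y)=\mathcal A\big(U(\cdot,y)\big)(X).$$
By dominated convergence in the $\theta$-integral, $\phi_q$ is bounded and continuous. It vanishes on the walls and equals $1$ on the slit $\{X\le q,\ y=0\}$. By (13), for $y\ne0$,
$$\big(\partial_X^2+2a_0(X)\partial_X+\partial_y^2\big)\phi_q=0.\tag{15}$$

Equation (15) also holds across $\{X>q,\ y=0\}$. To see this, convolve $z$ and $U$ in $x$ with an even mollifier supported in $[-\delta,\delta]$, obtaining $z_\delta$ and $U_\delta$. By (1), the jump $\partial_yU_\delta(x,0-)-\partial_yU_\delta(x,0+)$ has Fourier transform
$$k\Big(\coth\frac{\pi k}2+\coth\frac{\pi\xi k}2\Big)m(k)\,\hat z_\delta=2k\coth\frac{\pi k}2\;\hat z_\delta.$$
So the jump equals
$$\frac2\pi\,\mathrm{p.v.}\int\coth(x-x')\,z_\delta'(x')\,dx'.$$
By (14), its Abel transform vanishes for $X>q+\delta$. The integrals may be interchanged because the weight in (14) lies in $L^{3/2}$ and $z_\delta'$ is smooth with compact support.

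Thus $\mathcal AU_\delta$ is a weak solution of (15) for $X>q+\delta$. Let $\delta\to0$ and apply elliptic regularity. It follows that $\phi_q$ is a smooth solution of (15) off the slit.

*Step 3: coupling.* Let $B$ and $Y$ be independent Brownian motions with $Y_0=0$, and let
$$dX_\tau=dB_\tau+a_0(X_\tau)\,d\tau,\qquad X_0=x>q.$$
The scale function of $X$ is $\log\sinh X$, so $X$ reaches neither $0$ nor $\infty$. By Itô's formula and optional stopping, $\phi_q(x,0)$ is the probability that $(X,Y)$ hits the slit before the walls.

Let $\tilde X$ be the solution driven by the same $B$ and started at $x+c$, where $c>0$. The two paths do not cross, and $a_0$ is decreasing. Hence $0\le\tilde X_\tau-X_\tau\le c$. Whenever $(X,Y)$ lies on the slit of length $q$, the point $(\tilde X,Y)$ lies on the slit of length $q+c$. Therefore
$$\phi_q(x,0)\le\phi_{q+c}(x+c,0).\tag{16}$$

*Step 4: the edge.* As $\delta\downarrow0$,
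$$1-\phi_q(q+\delta,0)=\frac2\pi\int_q^{q+\delta}\frac{1^{\rm dr}(x)\cosh x\,dx}{\sqrt{\sinh^2(q+\delta)-\sinh^2x}}\sim\frac2\pi\,Z(q)\sqrt{2\delta\coth q}.$$
Together with (16), this shows that $Z^2\coth q$ is nonincreasing. Its logarithmic derivative is $2(a-a_0)$. $\square$

**Lemma 9.** If $-\frac12\le\Delta<0$, then $a\le a_0/\pi$.

*Proof.* Now $\frac12\le\xi<1$. Formula (8) still holds, with $-L\ge0$ and
$$-\hat L(k)=\frac{\sinh(\pi(1-\xi)k/2)}{\sinh(\pi\xi k/2)}.$$
At $\xi=\frac12$, $-L$ is the unit point mass at $0$.

Evaluating at $k=-i$ gives $-\int e^yL(y)\,dy=\cot(\pi\xi/2)\le1$. Since $s(x)\le2e^{-x}$, we get $-R(x)\le e^{-x}/\pi$. Hence
$$a\le-2R(2q)\le\frac2\pi e^{-2q}\le\frac{a_0}\pi.\qquad\square$$

### 4.2 A bound for small $q$

**Lemma 10.** If $0<t^2\le\frac13$, then $\sigma'/\sigma\ge(1-3t^2)/t$.

*Proof.* In (12), use the distances from $q$ as variables. Each factor becomes $\bar K(w-w')-\bar K(2q-w-w')$, which is nonnegative and increases with $q$. The domain of integration grows too. So $e_-(q-w)$ is nondecreasing in $q$ for fixed $w\in(0,q)$. Since $b>0$ on $\mathbb R_+$, it follows that
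$$\sigma'\ge b'(q)+\int_0^qe_-(y)\,b'(y)\,dy.$$
The function $(1-3t^2)/t$ decreases in $t$. So it suffices to prove
$$\frac{b'(x)}{b(x)}\ge\frac{1-3t(x)^2}{t(x)}\qquad(0<x\le q).$$

By concavity of $-\cos$ on $[\pi/2,\pi]$, we have $-\cos\gamma\ge\nu-1$. Hence
$$\frac{b'(x)}{b(x)}=\nu\coth\nu x-\frac{2\nu\sinh\nu x}{\cosh\nu x-\cos\gamma}\ \ge\ \Phi(\nu):=\nu\coth\nu x-\frac{2\nu\sinh\nu x}{\cosh\nu x+\nu-1}.$$
Since $\Phi(2)=(1-3t(x)^2)/t(x)$, it remains to show that $\Phi'\le0$ on $[1,2]$.

Put $y=\nu x$ and $C=\cosh y$. The hypothesis gives $1\le C\le\cosh2x\le2$. The partial fraction expansion of $\coth$ gives
$$\partial_\nu(\nu\coth\nu x)=\sum_{n\ge1}\frac{4yn^2\pi^2}{(y^2+n^2\pi^2)^2}\le\frac{2y}3.$$
For the second term,
$$\partial_\nu\frac{\nu\sinh\nu x}{\cosh\nu x+\nu-1}=\frac{(C-1)\sinh y+y\,(1+(\nu-1)C)}{(C+\nu-1)^2}\ge\frac{y\,\nu C}{(C+\nu-1)^2}\ge\frac y3.$$
The last step uses $C+\nu-1\le\min(\nu C,3)$. Thus $\Phi'\le0$. $\square$

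### 4.3 The sign of $u'$ and $(u/Z^2)'$

**Proposition 11.** For $-1<\Delta<0$ we have $u'>0$, $u(\infty)=1$ and $\Lambda=O(e^{-2q})$. For $-\frac12\le\Delta<0$ we also have $(u/Z^2)'>0$.

*Proof.* For $j=1,2$ let
$$G_j=\Lambda-1+u^2-2jau.$$
By (4) and (5),
$$G_1=u',\qquad G_2=Z^2(u/Z^2)',\qquad \frac{G_j}u=\frac{\sigma'}\sigma+u-(2j-1)a.\tag{17}$$
We show that $G_j>0$ whenever $(2j-1)a\le a_0$. Proposition 8 supplies this hypothesis for $j=1$, and Lemma 9 supplies it for $j=2$ when $\Delta\ge-\frac12$. The hypothesis implies $ja\le a_0$, so
$$G_j\ge\Lambda-1+u^2-\frac{1-t^2}t\,u.\tag{18}$$

Write $\tau=\tanh y$. From (7) and $0<e_-<e_+$,
$$\rho\,(\Lambda-2s^2)=2\int_q^\infty s(y)\,(\tau^2-t^2)\,e_+\,dy>0,\tag{19}$$
$$\rho\,\big(\Lambda-2s^2+2t(u-t)\big)=2\int_q^\infty s(y)\,\tau\,(\tau e_+-te_-)\,dy>0.\tag{20}$$

There are three cases.

* If $u\le t$, then (18) and (20) give $G_j>(t-u)(1/t-u)\ge0$.
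* If $u>t$ and $t^2\ge\frac13$, then (18) and (19) give
$$G_j>(u-t)\Big(u-\frac{1-2t^2}t\Big)>0.$$
* If $u>t$ and $t^2<\frac13$, then (17) and Lemma 10 give
$$\frac{G_j}u>\frac{1-3t^2}t+t-\frac{1-t^2}{2t}=\frac{1-3t^2}{2t}>0.$$

So $u$ is increasing. If $u(\infty)>1$, then (5), $\Lambda>0$ and $a\to0$ would give $u'\ge cu^2$ for large $q$, with $c>0$. This would force blow-up at a finite $q$. Hence $u<1$.

By (4), $e^q\rho$ is then increasing. By (7), $\Lambda\le2s^3/\rho=O(e^{-2q})$. Equation (5) now forces $u(\infty)=1$. $\square$

## 5. Proofs of Theorems 1 and 2

For every $\Delta\in(-1,1]$ we have shown that $u'>0$ and that $u$ runs from $0$ to $1$. Since $h'=-uh$, the map $q\mapsto h$ is a decreasing diffeomorphism from $(0,\infty)$ onto $(0,h_c)$.

The limits $Z\to Z_*$ and $e^q\rho\to2P_\gamma$ hold by Lemma 7 for $\Delta>0$, and by [1, Theorems 1 and 2] for $\Delta<0$. Hence $e^qh\to2h_*$.

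**Theorem 1(a).** This follows from $v_F=v_0u$ and $(\log h)''=-u'$.

**Theorem 1(b).** We have $(\log(he^q))'=1-u>0$. For $\Delta>0$, Lemma 5 gives $(\log(h\cosh q))'=t-u>0$. The stated constants are the limits at $q=0$ and $q=\infty$, so they are optimal.

**Theorem 1(c).** This follows from $a>0$, Proposition 8 and $Z\to Z_*$.

**Theorem 1(d).** From $u'>0$ and (5),
$$0<1-u\le1-u^2<\Lambda+2|r|.$$
Moreover $\Lambda=O(e^{-2q})$, and
$$\log\frac Z{Z_*}=\int_q^\infty r,\qquad \log\frac{2h_*}{he^q}=\int_q^\infty(1-u),\qquad \rho=\frac{hZ}{v_0}.$$
So it suffices to show that $\int_q^\infty|r|=O(\mathcal E(q))$.

For $\Delta<0$ this follows from $|r|\le1/\sinh2q$. For $\Delta>0$ it follows from Lemma 4 and the following consequences of (8):
$$R(x)=\begin{cases}O(e^{-x}),&\xi<2,\\ O(xe^{-x}),&\xi=2,\\ O(e^{-2x/\xi}),&2<\xi<\infty,\\ O(x^{-2}),&\xi=\infty.\end{cases}$$

**Theorem 2.** By (6) and Propositions 6 and 11, $d\chi/dq<0$ for $-\frac12\le\Delta\le1$. Since $dq/dh<0$, we get $d\chi/dh>0$. The endpoint values follow from (6). $\square$

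## 6. Proof of Theorem 3

By (6) we need the sign of $W=u'-ru$.

**The range $\Delta\le0$.** Here $r\le0$, so $W\ge u'>0$.

**The range $0<\Delta\le\frac12$.** Now $1<\xi\le2$, so $m_0\le\frac43$ and $L\le s/\pi$. We have
$$(s*s)(x)=\frac{2x}{\sinh x},\qquad (s+s')(x)=e^{-x}s(x)^2,\qquad s(y)\le2e^{-y}.$$
With (8), these give
$$R(x)\le\frac x{\pi^2\sinh x},\qquad 0\le(R+R')(x)\le\frac2{\pi^2}e^{-x}.$$

Apply $\partial_q+2$ to each term of (11), written in the variables $w_i$. Discard the nonpositive derivatives of all crossing factors except the first. That factor is replaced by $2(R+R')$, which is at most $4e^{-2q}/\pi^2$. Summing as in Lemma 4,
$$r'+2r\le\frac{8m_0^2}{\pi^2}\,e^{-2q}\le1.45\,s^2.$$
Lemma 4 also gives
$$r\le\frac{2m_0^2}{\pi^2}\,\frac{2q}{\sinh2q}\le0.37\,s,$$
so $r^2\le0.14\,s^2$. Lemma 5 gives $\Lambda'\le-\frac{15}8ts^2$.

Differentiating $W$ and using $0<u<t<1$,
$$W'-(2u+r)W=u\,(r'+2ur+r^2)+\Lambda'\le(1.45+0.14-1.875)\,ts^2<0.$$
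Also $W=\Lambda-1+u^2+ru\to0$ as $q\to\infty$. By $(*)$, $W>0$ everywhere.

**The range $\frac12<\Delta\le1$.** Now $\beta_0=2/\xi<1$. Fix $\beta_0<\beta_1<\beta<1$.

The function $L'/L$ is bounded and tends to $\mp\beta_0$ at $\pm\infty$. Hence $L(x-y)/L(x)\le Ce^{\beta_1|y|}$, and this ratio tends to $e^{\beta_0y}$ as $x\to\infty$. Dominated convergence in (8) gives $R'/R\to-\beta_0$.

Let $r_j$ be the part of (11) with exactly $j$ crossing factors. For large $q$,
$$-r'\le2\beta_1\sum_j j\,r_j.$$
To estimate the terms with $j>1$, choose an ordered pair of crossing factors. Bound the first by $R(2q)$ and integrate all remaining factors as in Lemma 4. This gives
$$\sum_j(j-1)r_j\le2R(2q)\Big(\int_{|x|>2q}R\Big)\sum_{n\ge1}n(n+1)\|R\|^{n-1}=o(r).$$
So $r'\ge-2\beta r$ for large $q$. In particular $s^2=o(r)$.

By (5), $(1-u)'\le2(1-u)-2ru$. Since $u$ is increasing, for large $q$,
$$1-u(q)\ge2\int_0^\infty e^{-2w}(ru)(q+w)\,dw\ge\frac{r(q)u(q)}{1+\beta}.$$
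Therefore
$$W=\Lambda+ru-(1+u)(1-u)\le2s^2-\Big(\frac{1+u}{1+\beta}-1\Big)ru.$$
Since $u\to1$, $\beta<1$ and $s^2=o(r)$, the right side is negative for all large $q$, that is, for all small $h$. $\square$
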